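\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\setlist[enumerate]{nosep,topsep=0.2em}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.2em}

\newcommand{\OPT}{\mathrm{OPT}}
\renewcommand{\epsilon}{\varepsilon}

\title{A Local Search PTAS for Planar Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Connectivity augmentation asks for a cheapest set of candidate edges whose addition raises the edge-connectivity of a graph from $k$ to $k+1$.
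The problem is APX-hard in general.
For planar instances with bounded cost ratio and constant $k$, Neuwohner, Traub, and Zenklusen recently obtained a PTAS by combining a Baker-type decomposition, a structure theory for chains of minimum cuts, and a dynamic program tailored to these chains.

We give a short proof of their theorem by showing that plain local search is a PTAS.
The analysis consists of two elementary lemmas on minimum cuts, neither of which uses planarity, and one application of $r$-divisions.
It remains valid when $k$ is part of the input, and for all graphs that exclude a fixed minor.
\end{abstract}

\section{Introduction}

A basic task in Network Design is to reinforce an existing network, as cheaply as possible, so that it survives one more edge failure than before.
This task is captured by the Weighted $k$-Connectivity Augmentation problem ($k$-WCAP).

For $k\in\mathbb{Z}_{\ge 1}$, an instance $(G,L,c)$ of $k$-WCAP consists of a $k$-edge-connected graph $G=(V,E)$, a set $L$ of additional edges on $V$, called \emph{links}, and costs $c\colon L\to\mathbb{R}_{>0}$.
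A set $F\subseteq L$ is a \emph{solution} if $G+F\coloneqq(V,E\mathbin{\dot\cup}F)$ is $(k+1)$-edge-connected, and we seek a solution $\OPT$ of minimum cost.
The instance is \emph{planar} if $G+L$ is planar.
Its \emph{cost ratio} is $c_{\max}/c_{\min}$, where $c_{\max}$ and $c_{\min}$ are the largest and the smallest link cost.

In general graphs, the problem is APX-hard~\cite{KKL04} and admits a $(1.5+\epsilon)$-approximation~\cite{TZ23}.
Planar instances allow for more.
Provan and Burk~\cite{PB99} gave an exact polynomial-time algorithm for $k=1$.
Neuwohner, Traub, and Zenklusen~\cite{NTZ25} showed that the planar problem is NP-hard for every $k\ge 2$.
As their main result, they obtained a polynomial-time approximation scheme (PTAS) for planar $k$-WCAP with fixed $k$ and bounded cost ratio.
Their proof, which is the only one we know of, extends Baker's technique~\cite{Bak94} and has four parts:
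\begin{enumerate}
\item \emph{Structure:} Long chains of minimum cuts are described by so-called snug paths. These are contracted and the links are thinned out, which leaves an instance of total cost $\mathcal{O}(c(\OPT))$.
\item \emph{Decomposition:} A planar embedding is used to cover the contracted instance by overlapping pieces of bounded treewidth.
\item \emph{Lifting:} The cover is transferred back through the contraction, with separate treatment of snug paths near the boundaries of the pieces.
\item \emph{Dynamic programming:} The lifted pieces, whose treewidth may no longer be bounded, are solved by a dynamic program designed for snug paths.
\end{enumerate}
Much of this work is needed because the algorithm has to decompose the whole instance, in which $L$ can be far larger than an optimal solution.

A different route to approximation schemes goes back to Chan and Har-Peled~\cite{CH12} and Mustafa and Ray~\cite{MR10}.
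Here the algorithm is local search, and a decomposition appears only in the analysis.
One builds a graph whose size is linear in that of a local optimum $A$ and a global optimum $B$, divides it into small regions, and replaces $A$ by $B$ in one region at a time.
For connectivity augmentation, this raises two difficulties.
The graph $G$ can be much larger than $A\cup B$, and a replacement can leave many minimum cuts uncovered.

The purpose of this paper is to show that each of these difficulties is resolved by a short uncrossing argument, so that none of the four parts above is needed.

\subsection{Our results}

Throughout, $\mathcal{K}$ is a fixed minor-closed class of graphs that does not contain all graphs, for example the class of planar graphs.
Constants hidden in $\mathcal{O}(\cdot)$ below depend only on $\mathcal{K}$.

\begin{theorem}\label{thm:ptas}
For every constant $\Delta\ge 1$, there is a PTAS for $k$-WCAP on instances with $G+L\in\mathcal{K}$ and cost ratio at most $\Delta$, even if $k$ is part of the input.
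On inputs of size $N$, it finds a $(1+\epsilon)$-approximate solution in time $N^{\mathcal{O}(\Delta^2/\epsilon^2)}$, for any $\epsilon\in(0,1]$.
\end{theorem}

For planar graphs and fixed $k$, this is \cite[Theorem~1.1]{NTZ25}.
To our knowledge, the extensions to unbounded $k$ and to excluded minors are new, and they take no extra work.
We do not revisit the other results of~\cite{NTZ25}, namely the hardness proof and the approximation schemes for spanning subgraph problems.

Call a solution $A$ \emph{$t$-locally optimal} if no cheaper solution can be obtained from $A$ by adding and removing at most $t$ links in total.
Theorem~\ref{thm:ptas} follows from the next statement by a routine rounding of the costs.

\begin{theorem}\label{thm:local}
For $\Delta\ge 1$ and $\epsilon\in(0,1]$, there is $t=\mathcal{O}(\Delta^2/\epsilon^2)$ such that the following holds for all $k$.
In every $k$-WCAP instance with $G+L\in\mathcal{K}$ and cost ratio at most $\Delta$, every $t$-locally optimal solution $A$ satisfies $c(A)\le(1+\epsilon)\cdot c(\OPT)$.
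\end{theorem}

Apart from textbook facts about cuts, the only result we use without proof is the existence of $r$-divisions (Theorem~\ref{thm:division}), a classical consequence of the separator theorem.

\subsection{Further related results}

The local search analysis of~\cite{CH12,MR10} was carried over to minor-free graphs by Cabello and Gajser~\cite{CG15}, and by Cohen-Addad, Klein, and Mathieu~\cite{CKM19} for clustering problems.
These works already apply an $r$-division to a minor that depends on the two solutions being compared.
The closest to ours in outline is the analysis of Le and Zheng~\cite{LZ18} for Feedback Vertex Set, where the minor also keeps a linear number of vertices that belong to neither solution.
The summation over regions in Section~\ref{sec:ptas} follows these papers.

Our contraction lemma (Lemma~\ref{lem:contraction}) is a statement about vertex sparsifiers.
With a constant that depends on $k$, it can also be derived from the contraction-based mimicking networks of Chalermsook et al.~\cite{CDK+21}.
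We only have to preserve global minimum cuts, which allows for a direct proof and a bound that is independent of $k$.
Its last step compares the edges in a laminar family of $k$-cuts with the vertex degrees, a count that also appears in \cite[Section~5.3]{NTZ25}.

The main new ingredient is the exchange lemma (Lemma~\ref{lem:exchange}).
Its proof uses that successively chosen minimal violated sets form a laminar family, which is familiar from primal-dual algorithms~\cite{WGMV95}.

\subsection{Organization of the paper}

Section~\ref{sec:overview} states the two lemmas and explains how they fit together.
They are proved in Section~\ref{sec:lemmas}.
Section~\ref{sec:ptas} derives Theorems~\ref{thm:local} and~\ref{thm:ptas}.

\section{Overview of techniques}\label{sec:overview}

The algorithm starts with the solution $L$ and makes improving changes of at most $t$ links for as long as it can.
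Everything in this section concerns only the analysis, which compares the resulting solution $A$ with an optimal solution $B$.

Graphs may have loops and parallel edges, and these are ignored for membership in $\mathcal{K}$.
When edges of $G$ are contracted to form a graph $G'$, every link keeps its identity and its cost.
A link set $F$ is a \emph{solution for $G'$} if $G'+F$ is $(k+1)$-edge-connected.

\subsection{Shrinking the graph}

Links outside of $A\cup B$ play no role in the comparison.
Hence there is no need to distinguish between minimum cuts that split the endpoints of $A\cup B$ in the same way.
We keep one cut of each kind and contract all edges that lie in none of the kept cuts.
This leads to the following lemma, which we will apply with $M=A\cup B$.

\begin{restatable}[contraction lemma]{lemma}{ContractionLemma}\label{lem:contraction}
Let $G$ be a $k$-edge-connected graph that has a cut of size $k$, and let $M$ be a solution for $G$.
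By contracting edges of $G$, one can obtain a $k$-edge-connected graph $G'$ such that
\begin{enumerate}
\item a set $F\subseteq M$ is a solution for $G'$ if and only if it is a solution for $G$, and
\item $G'$ has at most $8|M|$ vertices.
\end{enumerate}
\end{restatable}

\subsection{Exchanging links inside a region}

\begin{definition}[region, boundary]
A \emph{region} of a graph $H$ is a set $P$ of edges of $H$.
Its \emph{boundary} $\partial P$ consists of the vertices that are incident both to an edge in $P$ and to an edge of $H$ outside of $P$.
\end{definition}

We consider regions of $G+(A\cup B)$, so a region may contain both edges of $G$ and links.
Using $B$ inside a region $P$ and $A$ outside of it does not always give a solution.
For example, let $k=1$, let $G$ be a long path, let $A$ contain one link parallel to each edge, and let $B$ consist of one link between the two ends of the path.
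If $P$ is a subpath together with its parallel links, then the exchange turns every edge of this subpath into a bridge.
However, a single link, namely the one in $B$, repairs all of these cuts.
The next lemma shows that, in general, the number of links needed for the repair is linear in the size of the boundary.

\begin{restatable}[exchange lemma]{lemma}{ExchangeLemma}\label{lem:exchange}
Let $A$ and $B$ be solutions for a $k$-edge-connected graph $G$, and let $P$ be a region of $G+(A\cup B)$.
Then there is a set $R\subseteq A\cup B$ with $|R|\le 4|\partial P|$ such that $(A\setminus P)\cup(B\cap P)\cup R$ is a solution for $G$.
\end{restatable}

\subsection{Choosing the regions}

It remains to find small regions whose boundaries are small in total.
This is the only place where the class $\mathcal{K}$ matters.
We use the $r$-divisions of Frederickson~\cite{Fre87}, which extend from planar graphs to $\mathcal{K}$ by the separator theorem of Alon, Seymour, and Thomas~\cite{AST90}.
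The form below can be found in \cite[Section~3.1 of the arXiv version]{CKM19}.

\begin{theorem}[\cite{Fre87,AST90}]\label{thm:division}
There is a constant $\gamma\ge 1$, depending only on $\mathcal{K}$, with the following property.
For every integer $r\ge 2$, the edges of any connected graph in $\mathcal{K}$ with $n\ge 2$ vertices can be partitioned into regions $P_1,\dots,P_q$ such that each region is incident to at most $r$ vertices and $\sum_{i=1}^q|\partial P_i|\le\gamma n/\sqrt{r}$.
\end{theorem}

To pass from simple graphs to multigraphs, put parallel edges into the same region and put each loop into a region that is already incident to its vertex.
This changes no boundary.

By Lemma~\ref{lem:contraction}, we can apply Theorem~\ref{thm:division} with $n\le 8(|A|+|B|)$.
By Lemma~\ref{lem:exchange}, each region then yields a change of $\mathcal{O}(r)$ links, which cannot improve $A$ if $t$ is large enough.
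All repairs together use only $\mathcal{O}((|A|+|B|)/\sqrt r)$ links, so $A$ cannot be much more expensive than $B$.

\section{Proving the contraction and exchange lemmas}\label{sec:lemmas}

\subsection{Tight sets and laminar families}

An edge or link \emph{crosses} a set $S\subseteq V$ if exactly one of its endpoints lies in $S$.
For a graph $H$ on $V$, let $d_H(S)$ be the number of edges of $H$ that cross $S$.
Fix an arbitrary root $\rho\in V$.

\begin{definition}[tight set]
Let $H$ be a $k$-edge-connected graph on $V$.
A nonempty set $S\subseteq V\setminus\{\rho\}$ is \emph{tight} in $H$ if $d_H(S)=k$.
\end{definition}

The tight sets of $G+F$ are the tight sets of $G$ that no link of $F$ crosses, and $F$ is a solution if and only if there are none.

Two sets \emph{overlap} if they intersect and neither contains the other.
A family is \emph{laminar} if no two of its members overlap.
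The \emph{trace} of a set $S$ on a set $T$ is $S\cap T$.
We need two standard facts.

\begin{observation}\label{obs:uncross}
If two tight sets $S$ and $S'$ of $H$ intersect, then $S\cap S'$ and $S\cup S'$ are tight.
If they overlap, then $S\setminus S'$ is tight as well.
\end{observation}
\begin{proof}
Both $d_H(S\cap S')+d_H(S\cup S')$ and $d_H(S\setminus S')+d_H(S'\setminus S)$ are at most $d_H(S)+d_H(S')=2k$.
On the other hand, at least $k$ edges cross each nonempty subset of $V\setminus\{\rho\}$.
\end{proof}

\begin{observation}\label{obs:count}
A laminar family whose members have nonempty and pairwise distinct traces on $T$ has at most $2|T|$ members.
\end{observation}
\begin{proof}
The traces form a laminar family on $T$.
Together with the singletons of $T$ and ordered by inclusion, they form a forest with $|T|$ leaves in which every other node has at least two children.
\end{proof}

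\subsection{Proof of the contraction lemma}

\ContractionLemma*

\begin{proof}
Let $T$ be the set of endpoints of the links in $M$.
In this proof, tight sets refer to $G$ and traces are taken on $T$.
Because $M$ is a solution, every tight set has a nonempty trace.

Call a tight set \emph{full} if it is inclusionwise maximal among the tight sets with its trace.
Every tight set $Q$ is contained in a full set $\widehat{Q}$ with the same trace.
Moreover,
\begin{equation}\label{eq:full}
\text{if $S$ is full, $Q$ is tight, and $Q\cap T\subseteq S$, then $Q\subseteq S$.}
\end{equation}
Indeed, $Q$ and $S$ share a vertex of $T$, so $Q\cup S$ is tight by Observation~\ref{obs:uncross}.
It has the same trace as $S$, and hence equals $S$.
In particular, distinct full sets have distinct traces.

Let $E'\subseteq E$ be the set of edges that cross some full set, and obtain $G'$ from $G$ by contracting all edges in $E\setminus E'$.

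\smallskip
We first prove (i).
Every cut of $G'$ corresponds to a cut of $G$ that is crossed by the same edges and links.
Thus $G'$ is $k$-edge-connected, and every solution for $G$ is one for $G'$.
Conversely, suppose that $F\subseteq M$ is not a solution for $G$, and let $Q$ be a tight set that no link of $F$ crosses.
No link of $F$ crosses $\widehat{Q}$ either, as the two sets have the same trace.
Since no contracted edge crosses $\widehat{Q}$, this set defines a cut of size $k$ in $G'+F$.
So $F$ is not a solution for $G'$.

\smallskip
For (ii), choose for each $e\in E'$ an inclusionwise minimal set $S_e$ among the full sets that $e$ crosses.
We claim that $S_e$ overlaps no tight set $S'$.
Otherwise, $S_e$ is partitioned into $S_e\cap S'$ and $S_e\setminus S'$, which are both tight by Observation~\ref{obs:uncross}.
Let $Q$ be the part that contains an endpoint of $e$.
By~\eqref{eq:full}, applied to $S_e$ and $\widehat{Q}$, we have $Q\subseteq\widehat{Q}\subseteq S_e$, and so $e$ crosses $\widehat{Q}$.
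The other part contains a vertex of $T$, which is not in $Q$ and therefore not in $\widehat{Q}$.
Hence $\widehat{Q}\subsetneq S_e$, contradicting the choice of $S_e$.

The family $\{S_e\colon e\in E'\}$ is therefore laminar, and it has at most $2|T|$ members by Observation~\ref{obs:count}.
Each member is crossed by $k$ edges, so $|E'|\le 2k|T|\le 4k|M|$.
By (i) with $F=\emptyset$, the graph $G'$ has a cut of size $k$ and thus at least two vertices.
Each of its vertices then has degree at least $k$, which gives $|V(G')|\le 2|E'|/k\le 8|M|$.
\end{proof}

\subsection{Proof of the exchange lemma}

\ExchangeLemma*

\begin{proof}
Let $F\coloneqq(A\setminus P)\cup(B\cap P)$.
Partition $V\setminus\partial P$ into the set $X$ of vertices incident to $P$ and the set $Y$ of the remaining vertices.
In $G+(A\cup B)$, every edge or link with an endpoint in $X$ belongs to $P$, and none with an endpoint in $Y$ does.
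Consequently, none of them joins $X$ to $Y$.
Moreover, $F$ agrees with $B$ on the links incident to $X$, and with $A$ on the links incident to $Y$.
Hence, every $D\subseteq V\setminus(\partial P\cup\{\rho\})$ satisfies
\begin{equation}\label{eq:split}
d_{G+F}(D)=d_{G+B}(D\cap X)+d_{G+A}(D\cap Y).
\end{equation}
Because $A$ and $B$ are solutions, each of the two terms on the right is at least $k+1$ unless its argument is empty.

We now repair $F$ greedily, starting with $F_0\coloneqq F$.
For $i=1,2,\dots$, as long as $F_{i-1}$ is not a solution, let $S_i$ be an inclusionwise minimal tight set of $G+F_{i-1}$.
As $S_i$ is tight in $G$, there are links $a_i\in A$ and $b_i\in B$ that cross it, and we set $F_i\coloneqq F_{i-1}\cup\{a_i,b_i\}$.
No link of $F_{i-1}$ crosses $S_i$, so both links are new.
In particular, the process ends with a solution $F_m$, and $a_i,b_i\notin F$ shows that
\[
a_i\in P\qquad\text{and}\qquad b_i\notin P.
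\]
It suffices to prove $m\le 2|\partial P|$, since then $R\coloneqq F_m\setminus F$ is as required.
This bound follows from Observation~\ref{obs:count} and the following three properties.

\smallskip
\emph{The sets $S_1,\dots,S_m$ form a laminar family.}
Let $i<j$.
Both $S_i$ and $S_j$ are tight in $G+F_{i-1}$.
If they intersect, then $S_i\cap S_j$ is tight in this graph by Observation~\ref{obs:uncross}, and the minimality of $S_i$ gives $S_i\subseteq S_j$.

\smallskip
\emph{Their traces on $\partial P$ are nonempty.}
Each $S_i$ is tight in $G+F$, whereas $S_i\cap\partial P=\emptyset$ would imply $d_{G+F}(S_i)\ge k+1$ by~\eqref{eq:split}.

\smallskip
\emph{Their traces on $\partial P$ are pairwise distinct.}
Suppose that $S_i$ and $S_j$ have the same trace for some $i<j$.
Then they intersect, so $S_i\subseteq S_j$, and the set $D\coloneqq S_j\setminus S_i$ avoids $\partial P\cup\{\rho\}$.
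The links $a_i$ and $b_i$ cross $S_i$, but they belong to $F_{j-1}$ and therefore do not cross $S_j$.
Thus each of them has an endpoint in $D$.
For $a_i\in P$ this endpoint lies in $X$, and for $b_i\notin P$ it lies in $Y$.
Using~\eqref{eq:split}, and that every edge or link crossing $D$ crosses $S_i$ or $S_j$, we obtain the contradiction
\[
2(k+1)\le d_{G+F}(D)\le d_{G+F}(S_i)+d_{G+F}(S_j)=2k.\qedhere
\]
\end{proof}

\section{The PTAS}\label{sec:ptas}

\subsection{Bounding the cost of a local optimum}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
With $\gamma$ as in Theorem~\ref{thm:division}, set
\[
r\coloneqq\big\lceil(128\gamma\Delta/\epsilon)^2\big\rceil\qquad\text{and}\qquad t\coloneqq 6r.
\]
Let $A$ be a $t$-locally optimal solution and let $B\coloneqq\OPT$.
Because costs are positive, neither $A$ nor $B$ remains a solution when one of its links is removed.
If $G$ has no cut of size $k$, this forces $A=\emptyset$ and we are done.
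Otherwise, Lemma~\ref{lem:contraction} with $M=A\cup B$ yields a graph $G'$ whose number $n\ge 2$ of vertices satisfies
\begin{equation}\label{eq:n}
n\le 8(|A|+|B|)\le\frac{8(c(A)+c(B))}{c_{\min}}\le\frac{16\,c(A)}{c_{\min}}.
\end{equation}
On the vertices of $G'$, both $A$ and $B$ are forests.
Indeed, suppose that one of them contains a cycle, possibly a loop or two parallel links.
A cycle crosses every cut an even number of times, so removing one of its links leaves a solution for $G'$, and hence for $G$, which is impossible.

The graph $G'+(A\cup B)$ is a connected minor of $G+L$, so Theorem~\ref{thm:division} partitions it into regions $P_1,\dots,P_q$.
For each $i$, Lemma~\ref{lem:exchange}, applied to $G'$, provides $R_i\subseteq A\cup B$ with $|R_i|\le 4|\partial P_i|\le 4r$ such that
\[
A_i\coloneqq(A\setminus P_i)\cup(B\cap P_i)\cup R_i
\]
is a solution for $G'$.
As $A_i\subseteq A\cup B$, it is also a solution for $G$.
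The forests $A\cap P_i$ and $B\cap P_i$ have fewer than $r$ links each, so $A_i$ differs from $A$ in at most $r+r+4r=t$ links.
Local optimality gives $c(A)\le c(A_i)$, and therefore
\[
c(A\cap P_i)\le c(B\cap P_i)+4c_{\max}\cdot|\partial P_i|.
\]
Every link of $A\cup B$ lies in exactly one region.
Summing over all regions and using~\eqref{eq:n}, we get
\[
c(A)\le c(B)+4c_{\max}\cdot\frac{\gamma n}{\sqrt r}\le c(B)+\frac{64\gamma\Delta}{\sqrt r}\cdot c(A)\le c(B)+\frac{\epsilon}{2}\cdot c(A).
\]
Since $\epsilon\le 1$, this implies $c(A)\le c(B)/(1-\epsilon/2)\le(1+\epsilon)\cdot c(B)$.
\end{proof}

\subsection{Finding a local optimum}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
One minimum cut computation decides whether a given link set is a solution.
We may thus assume that $L$ is a solution and that $\emptyset$ is not.
Let $\eta\coloneqq\epsilon/3$, and obtain $\bar c$ by rounding each cost up to an integer multiple of $\eta c_{\min}$.
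Then $c\le\bar c\le(1+\eta)c$, so $\bar c$ has cost ratio at most $2\Delta$.
Let $t=\mathcal{O}(\Delta^2/\epsilon^2)$ be the number given by Theorem~\ref{thm:local} for $2\Delta$ and $\eta$.

Start with $A=L$.
While there is a solution $A'$ with $\bar c(A')<\bar c(A)$ that differs from $A$ in at most $t$ links, replace $A$ by $A'$.
Each iteration tests at most $(|L|+1)^t$ link sets.
Each replacement lowers $\bar c(A)$ by at least $\eta c_{\min}$, and initially $\bar c(L)\le 2\Delta c_{\min}|L|$, so there are at most $2\Delta|L|/\eta$ replacements.
This gives the claimed running time.

The final solution $A$ is $t$-locally optimal for $\bar c$.
By Theorem~\ref{thm:local}, its $\bar c$-cost is at most $1+\eta$ times that of any solution.
In particular, for an optimal solution $\OPT$ with respect to $c$,
\[
c(A)\le\bar c(A)\le(1+\eta)\cdot\bar c(\OPT)\le(1+\eta)^2\cdot c(\OPT)\le(1+\epsilon)\cdot c(\OPT).\qedhere
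\]
\end{proof}

\end{document}
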